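\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\dist}{d}
\newcommand{\partiali}{\partial_{\mathrm i}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Pb}{\mathbb P}
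\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Infinitely many solitary triangles]{A convex co-compact group with infinitely many solitary triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benoist proved that an irreducible divisible convex domain of dimension three has finitely many orbits of properly embedded triangles. Islam and Zimmer extended this to all convex co-compact groups whose boundary faces have dimension at most one. We show that this finiteness fails once faces of dimension two are allowed, even if one discards every triangle that lies in a larger simplex, cone, join or symmetric domain. We construct an explicit Zariski dense convex co-compact subgroup of $\PGL_6(\Rb)$ with infinitely many orbits of periodic triangles, none of which is joined to the rest of the ideal boundary by a boundary segment. In particular, a convex co-compact group can have infinitely many conjugacy classes of almost malnormal virtually Abelian subgroups of rank two.
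\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the flats of a convex co-compact subgroup of $\PGL_d(\Rb)$. The known structure theorems for such groups place the flats in finitely many orbits of ``higher rank pieces'', much as the characteristic submanifold of a 3-manifold encloses its tori. We show that no theorem of this kind holds in general.

We first fix terminology. Let $\Omega\subset\Pb(\Rb^d)$ be a properly convex domain, and let $\Aut(\Omega)$ be its stabilizer in $\PGL_d(\Rb)$. For a discrete subgroup $\Gamma\subset\Aut(\Omega)$, the \emph{full orbital limit set} $\Lc_\Omega(\Gamma)\subset\partial\Omega$ consists of the accumulation points of all the $\Gamma$-orbits in $\Omega$. We write $\Cc_\Omega(\Gamma)$ for the intersection of $\Omega$ with the convex hull of this set.

\begin{definition}[Danciger--Gu\'eritaud--Kassel \cite{DGK}]
An infinite discrete subgroup $\Gamma\subset\Aut(\Omega)$ is \emph{convex co-compact} if $\Cc:=\Cc_\Omega(\Gamma)$ is non-empty and $\Gamma\backslash\Cc$ is compact. The \emph{ideal boundary} of $\Cc$ is $\partiali\Cc:=\overline\Cc\cap\partial\Omega$. When $\Gamma\backslash\Omega$ is compact, $\Gamma$ \emph{divides} $\Omega$.
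\end{definition}

A \emph{section} of $\Omega$ is a non-empty intersection of $\Omega$ with a projective subspace. A \emph{properly embedded triangle} is a section which is an open projective triangle. These are the analogs of two dimensional flats. A section is \emph{periodic} if its stabilizer in $\Gamma$ acts co-compactly on it.

Benoist \cite{B2006} described the triangles of an irreducible divisible domain in $\Pb(\Rb^4)$. Islam and Zimmer showed that much of his description holds in every dimension, provided the boundary faces are small.

\begin{theorem}[Islam--Zimmer \cite{IZa,IZb}]\label{thm:IZ}
Let $\Gamma\subset\Aut(\Omega)$ be convex co-compact and let $\Cc=\Cc_\Omega(\Gamma)$. Assume that each face of $\partial\Omega$ meeting $\partiali\Cc$ has dimension at most one. Then:
\begin{enumerate}
\item $\Gamma$ is hyperbolic relative to virtually Abelian subgroups of rank two;
\item the properly embedded triangles in $\Cc$ are periodic and form finitely many $\Gamma$-orbits;
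\item their boundaries are pairwise disjoint, and each non-trivial line segment in $\partiali\Cc$ lies in one of them.
\end{enumerate}
\end{theorem}

With larger faces there are two familiar reasons for (2) to fail. A cone over a divisible domain, or a join of divisible domains, typically contains infinitely many orbits of periodic triangles. So does a symmetric domain of higher rank. In these cases the triangles lie together in one larger section. Call a section $X\subset\Cc$ of dimension at least two a \emph{higher rank piece} if any two points of its relative boundary $\partial X$ can be joined by a finite chain of line segments in $\partial X$. This includes simplices, cones, joins, and symmetric domains of higher rank. The natural general form of (2) is then the following.

\begin{question}\label{q:finite}
Let $\Gamma\subset\Aut(\Omega)$ be convex co-compact. Are there finitely many $\Gamma$-orbits of higher rank pieces such that every periodic triangle in $\Cc_\Omega(\Gamma)$ lies in one of these pieces?
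\end{question}

Several results point to a positive answer. It holds when $\Gamma$ is hyperbolic relative to virtually Abelian subgroups \cite{IZa}. By work of Danciger, Gu\'eritaud, Kassel, Lee and Marquis \cite{DGKLM}, this covers all convex co-compact groups generated by the reflections in the facets of a polytope. Bobb \cite{Bobb} proved a finiteness theorem for simplices of codimension one in divisible domains. In the examples of Blayac and Viaggi \cite{BV}, the failure of strict convexity is confined to finitely many orbits of cones. There is also a Riemannian counterpart, due to Schroeder \cite{Sch}, for closed real analytic 4-manifolds of non-positive curvature.

We answer Question~\ref{q:finite} in the negative. The triangles we produce are, individually, as well behaved as those in Theorem~\ref{thm:IZ}.

\begin{definition}
A properly embedded triangle $S\subset\Cc$ is \emph{solitary} if every line segment in $\partiali\Cc$ which meets $\partial S$ is contained in $\partial S$.
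\end{definition}

The only higher rank piece containing a solitary triangle is the triangle itself. Under the hypothesis of Theorem~\ref{thm:IZ}, every triangle is solitary.

\begin{theorem}[see Section~\ref{sec:main}]\label{thm:main}
There exist a properly convex domain $\Omega\subset\Pb(\Rb^6)$ and a convex co-compact subgroup $\Gamma\subset\Aut(\Omega)$ such that, with $\Cc:=\Cc_\Omega(\Gamma)$:
\begin{enumerate}
\item each face of $\partial\Omega$ meeting $\partiali\Cc$ has dimension at most two;
\item $\Cc$ contains infinitely many $\Gamma$-orbits of periodic solitary triangles;
\item $\Gamma$ contains infinitely many conjugacy classes of almost malnormal subgroups isomorphic to the affine Coxeter group of type $\wt A_2$;
\item $\Gamma$ is Zariski dense in $\PGL_6(\Rb)$, and it is not hyperbolic relative to any collection of proper subgroups.
\end{enumerate}
\end{theorem}

\begin{corollary}
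The answer to Question~\ref{q:finite} is no, even when all faces meeting the ideal boundary have dimension at most two.
\end{corollary}

\begin{remark}
By Theorem~\ref{thm:IZ}, the bound in Theorem~\ref{thm:main} part (1) is the smallest one compatible with part (2). In part (3), a subgroup $H$ is \emph{almost malnormal} if $H\cap\gamma H\gamma^{-1}$ is finite for all $\gamma\notin H$. So the failure of finiteness is visible in the abstract group.
\end{remark}

\subsection{Larger groups}

The triangles of Theorem~\ref{thm:main} cannot be absorbed into higher rank pieces by enlarging the group and the domain. Our group $\Gamma$ will be given as a group of matrices of determinant $\pm1$. For $d\geq6$, let it act on $\Rb^d=\Rb^6\oplus\Rb^{d-6}$, trivially on the second summand.

\begin{theorem}[see Section~\ref{sec:over}]\label{thm:over}
Let $\Gamma$ and $\Cc$ be the group and convex set constructed for Theorem~\ref{thm:main}. Suppose $\Omega'\subset\Pb(\Rb^d)$ is a properly convex domain containing $\Cc$, and $\Gamma'\subset\Aut(\Omega')$ is a convex co-compact group containing a finite index subgroup of $\Gamma$. Then $\Cc_{\Omega'}(\Gamma')$ contains infinitely many $\Gamma'$-orbits of periodic solitary triangles.
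\end{theorem}

\begin{remark}
The group $\Gamma$ does not divide $\Omega$, and we do not construct a divisible example. Theorem~\ref{thm:over} reduces that task to finding a dividing group $\Gamma'$ as in its statement.
\end{remark}

\subsection{The idea of the construction}

We start with a triangle $S_\infty$ and a group $T\cong\Zb^2$ acting co-compactly on it. Around $S_\infty$ we place a $T$-invariant Coxeter polyhedron with infinitely many walls. The walls form three families, one for each singular direction of $S_\infty$. Any two walls from different families meet at angle $\pi/3$. So every choice of one wall from each family generates a group of type $\wt A_2$, which preserves a triangle. These choices depend on three integer parameters, and $T$ has rank two. The remaining parameter distinguishes infinitely many orbits.

We use Vinberg's theory of linear reflection groups \cite{Vin}. Obtaining properly embedded triangles from subgroups of type $\wt A_2$ goes back to Benoist \cite{B2006}. Our proof of convex co-compactness adapts the method of \cite{DGKLM}, where the convex hull is controlled by the cone spanned by the reflection vectors. An infinite Coxeter diagram with a lattice of symmetries appears in Conway's work \cite{Con} on the Leech lattice. What is new here is the use of such a diagram around a properly embedded triangle.

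\section{Preliminaries}

\subsection{Cones, faces and the Hilbert metric}

Let $V$ be a finite dimensional real vector space and $\Omega\subset\Pb(V)$ a properly convex domain. We denote by $\wt\Omega\subset V$ one of the two open convex cones over $\Omega$. We identify $\Aut(\Omega)$ with the group of linear maps of determinant $\pm1$ preserving $\wt\Omega$. This group acts properly on $\Omega$, by isometries of the Hilbert metric $\dist_\Omega$.

For $\xi\in\overline\Omega$, the \emph{face} $F_\Omega(\xi)$ is the union of $\{\xi\}$ and the open segments in $\overline\Omega$ through $\xi$. It is convex and open in its span. For non-zero vectors $x,x'$ in the closure of $\wt\Omega$ and $\lambda\geq1$, write $x\asymp_\lambda x'$ if both $\lambda x-x'$ and $\lambda x'-x$ lie in that closure. The following facts are standard consequences of the definitions.

\begin{observation}\label{obs:hilbert}\
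\begin{enumerate}
\item The points $[x]$ and $[x']$ lie in the same face if and only if $x\asymp_\lambda x'$ for some $\lambda$.
\item If $x\asymp_\lambda x'$ and $v$ is in the closure of $\wt\Omega$, then $x+v\asymp_\lambda x'+v$.
\item If $x,x'\in\wt\Omega$ and $x\asymp_\lambda x'$, then $\dist_\Omega([x],[x'])\leq\log\lambda$.
\item Suppose $p_n,q_n\in\Omega$ converge to $\xi,\eta\in\overline\Omega$. If $\dist_\Omega(p_n,q_n)$ is bounded, then $\eta\in F_\Omega(\xi)$. If it tends to zero, then $\eta=\xi$.
\end{enumerate}
\end{observation}

\subsection{Convex co-compactness}

The next two lemmas are known, and we include their short proofs. For the first, see \cite[Section 4]{DGK}. The second is a rescaling argument going back to Benz\'ecri \cite{Ben}.

\begin{lemma}\label{lem:cc}
Let $\Gamma\subset\Aut(\Omega)$ be infinite and discrete. Suppose $\Cc:=\Cc_\Omega(\Gamma)$ is non-empty and contained in $\Gamma\cdot K$ for a compact set $K\subset\Omega$. Then $\Cc$ is closed in $\Omega$ and $\Gamma$ is convex co-compact. Moreover, every face meeting $\partiali\Cc$ is contained in $\partiali\Cc$.
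\end{lemma}

\begin{proof}
Fix $p\in\Cc$, $\xi\in\partiali\Cc$ and $\eta\in F_\Omega(\xi)$. The ray $[p,\xi)$ lies in $\overline\Cc\cap\Omega\subset\Gamma\cdot K$. By Observation~\ref{obs:hilbert}, the ray $[p,\eta)$ stays a bounded distance from it. So there are $\eta_n\in[p,\eta)$ and $\gamma_n\in\Gamma$ with $\eta_n\to\eta$ and $\gamma_n^{-1}\eta_n\to q\in\Omega$. Then $\gamma_nq\to\eta$, and hence $\eta\in\Lc_\Omega(\Gamma)$.

Conversely, if $\eta\in\Lc_\Omega(\Gamma)$, then $[p,\eta)\subset\Cc$ and so $\eta\in\partiali\Cc$. Thus $\Lc_\Omega(\Gamma)=\partiali\Cc$ is compact and is a union of faces. Its convex hull is compact, so $\Cc$ is closed in $\Omega$. Therefore $\Gamma\backslash\Cc$ is compact.
\end{proof}

\begin{lemma}\label{lem:section}
Let $\Gamma\subset\Aut(\Omega)$ be convex co-compact and let $\Cc:=\Cc_\Omega(\Gamma)$. If $\partiali\Cc$ meets a face $F$ of dimension $k$, then $\Cc$ contains a section of $\Omega$ of dimension $k+1$.
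\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cc}, $F\subset\partiali\Cc$. Fix $p\in\Cc$, and let $U$ be the linear span of $p$ and $F$. The section $X:=\Omega\cap\Pb(U)$ has dimension $k+1$, and $F$ is an open subset of a supporting hyperplane of $X$. Consequently, every point of $X$ close enough to a given point of $F$ lies on a segment from $p$ to $F$, and so belongs to $\Cc$.

Choose $p_n\in X\cap\Cc$ converging to a point of $F$. By Observation~\ref{obs:hilbert} part (4), for each $R>0$ the ball of radius $R$ about $p_n$ in $X$ lies in $\Cc$ once $n$ is large. After passing to a subsequence, there are $\gamma_n\in\Gamma$ such that $\gamma_np_n$ converges in $\Cc$ and $\gamma_nU$ converges to a subspace $U'$. Each point of $\Omega\cap\Pb(U')$ is a limit of points of $\gamma_nX$ at bounded distance from $\gamma_np_n$. Since $\Cc$ is closed in $\Omega$, it contains the section $\Omega\cap\Pb(U')$.
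\end{proof}

\subsection{Reflection groups}

We need the following special case of the theorem of Tits and Vinberg. See \cite[Theorems 1 and 2]{Vin}, and also \cite[Chapter V, \S4]{Bou} and \cite[Section 3]{DGKLM}.

\begin{theorem}[Tits, Vinberg]\label{thm:vinberg}
Let $J$ be a finite set. For $s\in J$, let $\alpha_s\in V^*$ and $b_s\in V$ satisfy $\alpha_s(b_s)=2$. Suppose that for all $s\neq t$,
\[
\alpha_s(b_t)<0\quad\text{and}\quad\alpha_s(b_t)\alpha_t(b_s)\in\{1\}\cup[4,\infty).
\]
Suppose also that $P_J:=\{x\in V:\alpha_s(x)\leq0\text{ for all }s\in J\}$ has non-empty interior. Let $W_J$ be the group generated by the reflections $r_s(x):=x-\alpha_s(x)b_s$. Then:
\begin{enumerate}
\item $W_J$ is a Coxeter group on the generators $r_s$. For $s\neq t$, the order of $r_sr_t$ is three if $\alpha_s(b_t)\alpha_t(b_s)=1$, and is infinite otherwise.
\item If $r_sw$ has greater word length than $w$, then $\alpha_s\leq0$ on $wP_J$.
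\item If $w\neq1$, then $w(\interior P_J)\cap P_J=\emptyset$.
\item The cone $W_J\cdot P_J$ is convex. It equals $V$ when $W_J$ is finite.
\end{enumerate}
\end{theorem}

\section{Properties of solitary triangles}

In this section $\Omega\subset\Pb(V)$ is any properly convex domain, $\Gamma\subset\Aut(\Omega)$ is convex co-compact, and $\Cc:=\Cc_\Omega(\Gamma)$. We first give a linear algebraic condition for a triangle to be solitary.

\begin{proposition}\label{prop:solitary}
Suppose $V=\Rb v_1\oplus\Rb v_2\oplus\Rb v_3\oplus N$ and $v_1+v_2+v_3\in\wt\Omega$. Let $A\subset\Gamma$ be a subgroup which fixes $N$ pointwise, and which acts on $\Span(v_1,v_2,v_3)$ as a lattice in the group of positive diagonal matrices of determinant one. Then
\[
S:=\{[x_1v_1+x_2v_2+x_3v_3]:x_1,x_2,x_3>0\}
\]
is a periodic solitary triangle in $\Cc$.
\end{proposition}

\begin{proof}
Write $x\in V$ as $x=x_1v_1+x_2v_2+x_3v_3+x_N$ with $x_N\in N$. Fix a norm on $N$, and put $p:=v_1+v_2+v_3$.

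For each $j$ there is $g\in A$ whose eigenvalue $\lambda$ on $v_j$ is larger than all its other eigenvalues. Then $\lambda^{-n}g^nx\to x_jv_j$ for all $x$. Taking $x=p$ shows that $v_j$ lies in the closure of $\wt\Omega$, and that $[v_j]\in\Lc_\Omega(\Gamma)$. This closure contains no line, so $x_j\geq0$ on it, and $x_j>0$ on $\wt\Omega$. It follows that $S=\Omega\cap\Pb(\Span(v_1,v_2,v_3))$ and that $S\subset\Cc$. Since $A$ acts co-compactly on $S$, this triangle is periodic.

\medskip
\noindent\fbox{Claim 1:} For each $R>0$ there is $M>0$ with the following property. If $x_1,x_2,x_3>0$, $x_1x_2x_3\geq M$ and $\|x_N\|\leq R$, then $x\in\wt\Omega$.
\medskip

Let $\lambda:=(x_1x_2x_3)^{1/3}$. For a suitable $g\in A$ we have $\lambda^{-1}gx=q+\lambda^{-1}x_N$, where $q$ lies in a fixed compact subset of the cone over $S$. This vector is in $\wt\Omega$ when $\lambda$ is large.

\medskip
\noindent\fbox{Claim 2:} $\overline\Cc\cap\Pb(N)=\emptyset$.
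\medskip

Suppose not. Choose a non-zero $\nu\in N$ in the closure of $\wt\Omega$ with $[\nu]\in\overline\Cc$, and set $p_n:=[p+n\nu]\in\Cc$. For $g\in A$ we have $gp_n=[gp+n\nu]$. So by Observation~\ref{obs:hilbert}, $\dist_\Omega(gp_n,p_n)$ is bounded independently of $n$.

Choose $\gamma_n\in\Gamma$ such that $\gamma_np_n$ stays in a compact subset of $\Omega$. For each $g\in A$, the elements $\gamma_ng\gamma_n^{-1}$ then range over a finite set. The group $A$ is finitely generated. Hence, after passing to a subsequence and multiplying the $\gamma_n$ on the left by a fixed element, we may assume that each $\gamma_n$ centralizes $A$.

The centralizer of $A$ in $\Gamma$ preserves the lines $\Rb v_j$, so it acts properly on $S$. Since $A$ acts co-compactly on $S$, it has finite index in its centralizer. Passing to a further subsequence and multiplying again, we may assume that $\gamma_n\in A$. Now the function
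\[
[x]\mapsto\frac{\|x_N\|^3}{x_1x_2x_3}
\]
is continuous and $A$-invariant on $\Omega$, so it is bounded along the sequence $p_n$. But its value at $p_n$ is $n^3\|\nu\|^3$. This contradiction proves the claim.

\medskip
Now suppose $\xi=[x]\in\partial S$, $\eta=[x']$ and $[\xi,\eta]\subset\partiali\Cc$, where $x,x'$ lie in the closure of $\wt\Omega$. We must show that $\eta\in\partial S$.

If all three coordinates $x'_j$ were positive, Claim 1 would give $x'+tx\in\wt\Omega$ for large $t$. This is impossible, since $[\xi,\eta]\subset\partial\Omega$. So we may assume $x'_1=0$. Choose $g\in A$ whose eigenvalues on $v_2$ and $v_3$ are less than one. Then $g^nx'\to x'_N$. As $\overline\Cc$ is closed and $A$-invariant, Claim 2 forces $x'_N=0$. Hence $\eta\in\partial S$.
\end{proof}

\begin{lemma}\label{lem:malnormal}
Let $S,S'\subset\Cc$ be properly embedded triangles, with $S$ solitary. If $\Stab_\Gamma(S)\cap\Stab_\Gamma(S')$ is infinite, then $S=S'$. In particular, $\Stab_\Gamma(S)$ is almost malnormal in $\Gamma$.
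\end{lemma}

\begin{proof}
Take distinct elements $g_n$ of the intersection, and points $p\in S$ and $p'\in S'$. Along a subsequence, $g_np\to\xi\in\partial S$ and $g_np'\to\xi'\in\partial S'$. These limits lie in the same face, so $[\xi,\xi']\subset\partiali\Cc$ and therefore $\xi'\in\partial S$. Applying the definition of a solitary triangle to the three edges of $S'$ in turn gives $\partial S'\subset\partial S$. So $S'=S$. For the last assertion, take $S'=\gamma S$.
\end{proof}

\section{The construction}\label{sec:construction}

\subsection{The group}

From now on $V=\Rb^6$, with basis $e_1,e_2,e_3,f_1,f_2,f_3$ and corresponding coordinates $y_1,y_2,y_3,z_1,z_2,z_3$. Subscripts are read modulo three. Let
\[
\mu:=\frac{5+\sqrt{21}}2,\qquad\text{so that}\qquad\mu+\mu^{-1}=5\quad\text{and}\quad\mu^{1/2}+\mu^{-1/2}=\sqrt7.
\]
Let $\Ic:=(\Zb/3\Zb)\times\{\pm1\}\times(\Zb+\tfrac12)$. We call $i$ the \emph{family} of $s=(i,\epsilon,a)\in\Ic$, and define
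\begin{align*}
b_s&:=\mu^ae_i+\mu^{-a}e_{i+1}+\epsilon f_i,\\
\alpha_s&:=4\epsilon z_i-\mu^{-a}y_i-\mu^ay_{i+1},\\
r_s(x)&:=x-\alpha_s(x)b_s.
\end{align*}
For $s=(i,\epsilon,a)$ and $t=(j,\delta,c)$ we have
\begin{equation}\label{eq:cartan}
\alpha_s(b_t)=
\begin{cases}
4\epsilon\delta-\mu^{a-c}-\mu^{c-a}&\text{if }j=i,\\
-\mu^{a+c}&\text{if }j=i+1,\\
-\mu^{-a-c}&\text{if }j=i-1.
\end{cases}
\end{equation}
Say that $s$ and $t$ are \emph{consecutive} if $i=j$, $\epsilon=\delta$ and $|a-c|=1$. Equation~\eqref{eq:cartan} gives the following.

\begin{observation}\label{obs:cartan}
We have $\alpha_s(b_s)=2$, and $\alpha_s(b_t)<0$ for $s\neq t$. For $s\neq t$, the product $\alpha_s(b_t)\alpha_t(b_s)$ equals $1$ if $s$ and $t$ are consecutive or lie in different families. Otherwise it is at least $36$.
\end{observation}

Let $W$ be the group generated by all the $r_s$. For $u\in\Zb^3$ with $u_1+u_2+u_3=0$, define $\tau_u\in\GL(V)$ by
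\[
\tau_ue_i:=\mu^{2u_i}e_i,\qquad\tau_uf_i:=\mu^{u_i+u_{i+1}}f_i.
\]
These maps have determinant one and form a group $T\cong\Zb^2$. If $s=(i,\epsilon,a)$ and $s'=(i,\epsilon,a+u_i-u_{i+1})$, then
\begin{equation}\label{eq:shift}
\tau_ub_s=\mu^{u_i+u_{i+1}}b_{s'},\qquad
\alpha_s\circ\tau_u^{-1}=\mu^{-u_i-u_{i+1}}\alpha_{s'},\qquad
\tau_ur_s\tau_u^{-1}=r_{s'}.
\end{equation}
So $T$ normalizes $W$. The group in Theorem~\ref{thm:main} is
\[
\Gamma:=WT.
\]
It is generated by $T$ and six reflections.

\subsection{The polyhedron}

Define the $T$-invariant cones
\[
P:=\{x\in V:\alpha_s(x)\leq0\text{ for all }s\in\Ic\},\qquad P^+:=P\cap\{y_1,y_2,y_3>0\}.
\]
Adding the inequalities for $(i,1,a)$ and $(i,-1,a)$ and letting $a\to\pm\infty$ shows that each $y_i$ is non-negative on $P$. Hence
\begin{equation}\label{eq:box}
P=\{y_i\geq0\text{ and }4|z_i|\leq\phi(y_i,y_{i+1})\text{ for all }i\},
\end{equation}
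where
\[
\phi(y,y'):=\inf_{a\in\Zb+\frac12}\left(\mu^{-a}y+\mu^ay'\right)
\qquad\text{satisfies}\qquad
2\sqrt{yy'}\leq\phi(y,y')\leq\sqrt{7yy'}.
\]
Thus $\Pb(P^+)$ is a bundle of compact three dimensional boxes over the triangle
\[
S_\infty:=\{[y_1e_1+y_2e_2+y_3e_3]:y_1,y_2,y_3>0\}.
\]
Since $T$ acts co-compactly on $S_\infty$, it acts co-compactly on $\Pb(P^+)$.

For $x\in P^+$, let $\Ic_x:=\{s\in\Ic:\alpha_s(x)=0\}$. As $|a|\to\infty$, the forms $\alpha_{(i,\epsilon,a)}$ tend to $-\infty$ uniformly near $x$. So $\Ic_x$ is finite, and near $x$ the cone $P$ is cut out by the inequalities indexed by $\Ic_x$. In particular, $x\in\interior P$ when $\Ic_x=\emptyset$. This applies to the vectors over $S_\infty$. By Observation~\ref{obs:cartan}, Theorem~\ref{thm:vinberg} therefore applies to every finite subset $J\subset\Ic$.

\subsection{The cone of reflection vectors}

Put $\sigma:=y_1+y_2+y_3$. The set
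\[
\{b_s/\sigma(b_s):s\in\Ic\}\cup\{e_1,e_2,e_3\}
\]
is compact. So the cone $B$ of finite non-negative combinations of the $b_s$ and the $e_i$ is closed. Both $P$ and $B$ lie in the closed convex cone
\[
Q:=\{y_i\geq0\text{ and }|z_i|\leq y_i+y_{i+1}\text{ for all }i\},
\]
on which $\sigma$ is comparable to a norm.

The proof of Theorem~\ref{thm:main} rests on the next two lemmas. The first says that $B$ contains the part of $P$ lying over the boundary of $S_\infty$. The second says that $B$ misses the points of $P^+$ where three walls meet.

\begin{lemma}\label{lem:ends}
$P\setminus P^+\subset B$.
\end{lemma}

\begin{proof}
Let $x\in P$ with $y_{i+2}(x)=0$. By Equation~\eqref{eq:box}, $x=ye_i+y'e_{i+1}+zf_i$ with $y,y'\geq0$. If $yy'=0$, then $z=0$ and $x\in B$. Otherwise we can write
\[
(y,y')=\lambda(\mu^a,\mu^{-a})+\lambda'(\mu^{a+1},\mu^{-a-1})
\]
with $a\in\Zb+\frac12$ and $\lambda,\lambda'\geq0$. The inequalities indexed by $(i,\pm1,a)$ and $(i,\pm1,a+1)$ read
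\[
4|z|\leq2\lambda+5\lambda'\quad\text{and}\quad4|z|\leq5\lambda+2\lambda'.
\]
Adding them gives $|z|\leq\frac78(\lambda+\lambda')$. So $x$ lies on the segment joining the two vectors $\lambda b_{(i,\epsilon,a)}+\lambda'b_{(i,\epsilon,a+1)}$, $\epsilon=\pm1$.
\end{proof}

\begin{lemma}\label{lem:three}
If $x\in P^+\cap B$, then $\#\Ic_x\leq2$ and the group $W_{\Ic_x}$ is finite.
\end{lemma}

\begin{proof}
Let $J\subset\Ic$ have three elements. Let $M$ be the $J\times J$ matrix with zero diagonal and with $M_{st}:=-\alpha_s(b_t)>0$ for $s\neq t$.

\medskip
\noindent\fbox{Claim:} The Perron--Frobenius eigenvalue $\rho$ of $M$ is greater than $2$.
\medskip

We have
\[
\det(2I-M)=8-2(p_1+p_2+p_3)-(c+c'),
\]
where $p_1,p_2,p_3\geq1$ are the three products $M_{st}M_{ts}$, and $c,c'>0$ are the two cyclic products of length three. Since $cc'=p_1p_2p_3\geq1$, this determinant is at most zero. It vanishes only if $p_1=p_2=p_3=c=1$.

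If $p_1=p_2=p_3=1$, Observation~\ref{obs:cartan} leaves two possibilities. Either $J$ consists of two consecutive elements and an element of another family, and then $c=\mu^{\pm1}$. Or $J$ contains one element $(i,\epsilon_i,a_i)$ of each family, and then $c=\mu^{\pm2(a_1+a_2+a_3)}$. As $a_1+a_2+a_3\in\Zb+\frac12$, we have $c\neq1$ in both cases. So $\det(2I-M)<0$, which proves the claim.

\medskip
Let $(\ell_s)_{s\in J}$ be a positive left eigenvector of $M$ for $\rho$, and put $\beta:=\sum_{s\in J}\ell_s\alpha_s$. For $t\in J$ we have $\beta(b_t)=(2-\rho)\ell_t<0$. For $t\notin J$ we have $\beta(b_t)<0$ by Observation~\ref{obs:cartan}. Moreover $\beta(e_i)\leq0$ for every $i$, and $\beta(e_j)<0$ for some $j$. It follows that $y_j=0$ on $B\cap\ker\beta$. Since $x\in B$ and $y_j(x)>0$, we get $\beta(x)\neq0$, and so $J\not\subset\Ic_x$. Thus $\#\Ic_x\leq2$.

Finally, suppose two elements of $\Ic_x$ lie in the same family $i$. Their signs agree, because both equal the sign of $z_i(x)\neq0$. Their parameters both minimize the strictly convex function $a\mapsto\mu^{-a}y_i(x)+\mu^ay_{i+1}(x)$ over $\Zb+\frac12$. So the two elements are consecutive. By Observation~\ref{obs:cartan} and Theorem~\ref{thm:vinberg}, the group $W_{\Ic_x}$ therefore has order at most six.
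\end{proof}

\subsection{The domain}

Let $\wt\Omega$ be the interior of $W\cdot P$, and let $\Omega:=\Pb(\wt\Omega)$.

\begin{proposition}\label{prop:domain}\
\begin{enumerate}
\item If $x\in P$ and $w\in W$, then $wx-x\in B$.
\item $\Omega$ is a $\Gamma$-invariant properly convex domain, and $\wt\Omega\subset W\cdot P^+$.
\item $\Gamma$ is a discrete subgroup of $\Aut(\Omega)$.
\item $P^+\cap B\subset\wt\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Choose a finite $J\subset\Ic$ with $w\in W_J$. Since $r_swx-wx=-\alpha_s(wx)b_s$, Theorem~\ref{thm:vinberg} part (2) and induction on word length show that $wx-x$ is a non-negative combination of the $b_s$ with $s\in J$.

(2): By the previous paragraph and Observation~\ref{obs:cartan}, $\alpha_t(wx)\leq0$ whenever $x\in P$, $w\in W_J$ and $t\notin J$. Hence
\[
W_J\cdot P=(W_J\cdot P_J)\cap\{x:\alpha_t(wx)\leq0\text{ for all }w\in W_J\text{ and }t\notin J\},
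\]
which is convex by Theorem~\ref{thm:vinberg} part (4). So $W\cdot P$ is a directed union of convex cones, and is convex. It has non-empty interior, it is $\Gamma$-invariant, and by (1) it lies in $Q$. Thus $\Omega$ is a $\Gamma$-invariant properly convex domain. Each $y_i$ is positive on $\wt\Omega\subset\interior Q$, so $\wt\Omega\subset W\cdot P^+$.

(3): The elements of $\Gamma$ have determinant $\pm1$ and preserve $\wt\Omega$, so $\Gamma\subset\Aut(\Omega)$. Let $x_0:=e_1+e_2+e_3\in\interior P$. Suppose $\gamma=w\tau$ is close to the identity, where $w\in W$ and $\tau\in T$. Then $\gamma x_0\in P$ and $\tau x_0\in\interior P$, so $w=1$ by Theorem~\ref{thm:vinberg} part (3). Since $T$ is discrete, $\tau=1$.

(4): Let $x\in P^+\cap B$ and $J:=\Ic_x$. The group $W_J$ fixes $x$, and it is finite by Lemma~\ref{lem:three}. The cones $P$ and $P_J$ coincide near $x$, and $W_J\cdot P_J=V$. So $W_J\cdot P$ is a neighborhood of $x$.
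\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section, $\Gamma$ and $\Omega$ are as in Section~\ref{sec:construction}, and $\Cc:=\Cc_\Omega(\Gamma)$.

\subsection{Convex co-compactness}

\begin{proposition}\label{prop:cc}
The group $\Gamma\subset\Aut(\Omega)$ is convex co-compact. Moreover $S_\infty\subset\Cc$ and $\overline\Cc\subset\Pb(B)$.
\end{proposition}

\begin{proof}
The $T$-orbit of $[e_1+e_2+e_3]$ accumulates at each $[e_i]$. Since $S_\infty\subset\Omega$, we get $S_\infty\subset\Cc$.

Next let $\xi\in\Lc_\Omega(\Gamma)$. Then $\xi=\lim[\gamma_nx]$ for some $x\in\wt\Omega\cap P^+$ and distinct elements $\gamma_n\in\Gamma$. We claim that $\sigma(\gamma_nx)\to\infty$. Indeed, for all $v$ in some ball about the origin, both vectors $\gamma_n(x\pm v)$ lie in $Q$. Their norms are then at most a constant times $\sigma(\gamma_nx)$, and so is the operator norm $\|\gamma_n\|$. The latter tends to infinity, because $\Gamma$ is discrete and $\det\gamma_n=\pm1$.

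Write $\gamma_n=w_n\tau_n$ with $w_n\in W$ and $\tau_n\in T$. By Proposition~\ref{prop:domain} part (1),
\[
\gamma_nx=\tau_nx+c_n\quad\text{with}\quad\tau_nx\in P\quad\text{and}\quad c_n\in B.
\]
After dividing by $\sigma(\gamma_nx)$ and passing to a subsequence, the two summands converge to vectors $p\in P$ and $c\in B$ with $\xi=[p+c]$. The product $y_1y_2y_3$ is $T$-invariant and $\sigma(\gamma_nx)\to\infty$, so this product vanishes at $p$. By Lemma~\ref{lem:ends}, $p\in B$. Thus $\Lc_\Omega(\Gamma)\subset\Pb(B)$. Since $B$ is closed and convex, $\overline\Cc\subset\Pb(B)$.

As $\Cc$ is $W$-invariant, Proposition~\ref{prop:domain} part (2) now gives
\[
\Cc\subset W\cdot\Pb(P^+\cap B).
\]
The set $\Pb(P^+\cap B)$ is $T$-invariant and closed in $\Pb(P^+)$, so it equals $T\cdot K$ for a compact set $K$. By Proposition~\ref{prop:domain} part (4), $K\subset\Omega$. Lemma~\ref{lem:cc} completes the proof.
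\end{proof}

\subsection{Proof of part (1)}

By Lemma~\ref{lem:section}, it is enough to prove the following.

\begin{lemma}
$\Cc$ contains no section of $\Omega$ of dimension four or more.
\end{lemma}

\begin{proof}
Suppose it does. Then there is a linear hyperplane $U\subset V$ with $\emptyset\neq\Omega\cap\Pb(U)\subset\Cc$. After translating by $W$, we may assume that $U$ contains a vector $p\in\wt\Omega\cap P^+$.

By Equation~\eqref{eq:box}, the part of $P^+$ over a given $y\in(0,\infty)^3$ is a box. The infimum defining $\phi$ is attained there, so each corner $x$ of the box has $\#\Ic_x\geq3$. As $y$ varies, the corners sweep out eight connected sets. Over $y=(1,1,1)$ the infimum is attained at both $a=\frac12$ and $a=-\frac12$. So every point $x$ on an edge of that box has $\#\Ic_x\geq4$. Let $Z$ be the union of the eight sets of corners and these twelve edges. Then $Z$ is connected, and $Z\cap B=\emptyset$ by Lemma~\ref{lem:three}.

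The vector $p$ is a convex combination of the corners of its own box. So a linear form with kernel $U$ cannot have a constant non-zero sign on $Z$. Since $Z$ is connected, there exists $x\in Z\cap U$. The half-open segment from $[p]$ to $[x]$ lies in $\Omega\cap\Pb(U)\subset\Cc$. Hence $[x]\in\overline\Cc\subset\Pb(B)$, which is a contradiction.
\end{proof}

\subsection{Proof of parts (2) and (3)}\label{subsec:triangles}

Fix a positive $a\in\Zb+\frac12$, and let $\kappa:=\mu^{2a}>1$. Write $b_i$, $\alpha_i$, $r_i$ for the vector, form and reflection indexed by $(i,1,a)$. Define
\[
W_a:=\langle r_1,r_2,r_3\rangle,\qquad E_a:=\Span(b_1,b_2,b_3),\qquad N_a:=\bigcap_{i}\ker\alpha_i.
\]
By Theorem~\ref{thm:vinberg}, $W_a$ is the Coxeter group of type $\wt A_2$. The vectors $b_i$ are linearly independent, as their $z$-coordinates show. Put
\[
v_i:=\frac{\kappa^2b_i+\kappa b_{i+1}+b_{i+2}}{\kappa^3-1},\qquad\text{so that}\qquad b_i=\kappa v_i-v_{i+1}.
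\]
Then $v_1,v_2,v_3$ is a basis of $E_a$. Let $x_1,x_2,x_3$ be the corresponding coordinates. Let $\wt S_a\subset E_a$ be the cone where all three are positive, and let $S_a:=\Pb(\wt S_a)$.

\begin{lemma}\label{lem:Sa}
The vectors $v_i$, the subspace $N_a$, and a finite index subgroup $A_a\subset W_a$ satisfy the hypotheses of Proposition~\ref{prop:solitary}. Hence $S_a$ is a periodic solitary triangle in $\Cc$. Moreover $W_a$ preserves $S_a$, and $\wt S_a\subset W_a\cdot P$.
\end{lemma}

\begin{proof}
By Equation~\eqref{eq:cartan}, the form $\alpha_i$ takes the values $2,-\kappa,-\kappa^{-1}$ on $b_i,b_{i+1},b_{i-1}$. So does $\kappa^{-1}x_i-x_{i+1}$, and therefore
\[
\alpha_i|_{E_a}=\kappa^{-1}x_i-x_{i+1}.
\]
These three forms are independent because $\kappa\neq1$. Hence $V=E_a\oplus N_a$. The group $W_a$ fixes $N_a$ pointwise, and
\[
r_iv_i=\kappa^{-1}v_{i+1},\qquad r_iv_{i+1}=\kappa v_i,\qquad r_iv_{i+2}=v_{i+2}.
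\]
So $W_a$ preserves $\wt S_a$ and induces every permutation of its three extreme rays. Let $A_a$ be the kernel of this permutation action. It acts on $E_a$ by diagonal matrices of determinant one whose entries are powers of $\kappa$. It contains
\[
r_3r_1r_2r_1|_{E_a}=\operatorname{diag}(\kappa^{-3},1,\kappa^3)
\]
and the conjugates of this element, so it is a lattice.

Each vector of $\wt S_a$ is a positive combination of $b_1,b_2,b_3$. So its $y$-coordinates are positive, and by Observation~\ref{obs:cartan},
\begin{equation}\label{eq:others}
\alpha_s<0\text{ on }\wt S_a\quad\text{for all }s\notin\{(1,1,a),(2,1,a),(3,1,a)\}.
\end{equation}
Also $\alpha_i(v_1+v_2+v_3)=\kappa^{-1}-1<0$. Thus
\begin{equation}\label{eq:center}
v_1+v_2+v_3=\frac{b_1+b_2+b_3}{\kappa-1}\in\interior P\subset\wt\Omega.
\end{equation}
This verifies the hypotheses of Proposition~\ref{prop:solitary}.

Finally, let $x\in\wt S_a$. Since $\sigma(v_i)>0$, the function $w\mapsto\sigma(wx)$ is proper on $W_a$, and so attains its minimum at some $w$. As
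\[
\sigma(r_iwx)=\sigma(wx)-\alpha_i(wx)\sigma(b_i),
\]
we get $\alpha_i(wx)\leq0$ for each $i$. Together with Equation~\eqref{eq:others}, this gives $wx\in P$.
\end{proof}

\begin{lemma}\label{lem:orbits}
Let $a,a'\in\Zb+\frac12$ be positive, and let $\gamma\in\Gamma$. If $\gamma S_a=S_{a'}$, then $a=a'$ and $\gamma\in W_a$.
\end{lemma}

\begin{proof}
Write $\gamma=w\tau_u$ with $w\in W$. By Equation~\eqref{eq:center}, there exists $x\in\wt S_a\cap\interior P$. Then $\gamma x$ lies both in $w(\interior P)$ and in $\wt S_{a'}\subset W_{a'}\cdot P$. By Theorem~\ref{thm:vinberg} part (3), $w\in W_{a'}$. Consequently $\tau_uE_a=E_{a'}$.

By Equation~\eqref{eq:shift}, $E_{a'}$ then contains $b_{(i,1,a+u_i-u_{i+1})}$. A vector of $E_{a'}$ is determined by its $z$-coordinates, so this vector is $b_{(i,1,a')}$. Therefore
\[
a+u_i-u_{i+1}=a'\quad\text{for }i=1,2,3.
\]
Summing over $i$ gives $a=a'$. Then $u_1=u_2=u_3$, so $u=0$ and $\gamma=w\in W_a$.
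\end{proof}

By Lemmas~\ref{lem:Sa} and~\ref{lem:orbits}, the triangles $S_{1/2},S_{3/2},S_{5/2},\dots$ are periodic, solitary, and lie in pairwise distinct $\Gamma$-orbits. This proves part (2). The same lemmas give $\Stab_\Gamma(S_a)=W_a$. By Lemma~\ref{lem:malnormal}, each $W_a$ is almost malnormal. If $\gamma W_a\gamma^{-1}=W_{a'}$, that lemma also gives $\gamma S_a=S_{a'}$, and so $a=a'$. This proves part (3).

\subsection{Proof of part (4)}

\begin{lemma}
$\Gamma$ is Zariski dense in $\PGL_6(\Rb)$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of the Zariski closure of $\Gamma$ in $\GL(V)$. Fix $i$, let $U_i:=\Span(e_i,e_{i+1},f_i)$, and consider the symmetric bilinear form
\[
\langle x,x'\rangle:=4z_iz_i'-y_iy_{i+1}'-y_{i+1}y_i'.
\]
For $s$ in family $i$ we have $\alpha_s=\langle b_s,\cdot\rangle$. For $v,v'\in U_i$, let $v\wedge v'$ denote the endomorphism $x\mapsto\langle v',x\rangle v-\langle v,x\rangle v'$.

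Let $s$ and $t$ be elements of family $i$ with opposite signs. The plane $\Span(b_s,b_t)$ has signature $(1,1)$. The product $r_sr_t$ has infinite order and lies in the corresponding one dimensional group $\mathrm{SO}(1,1)$. Hence $b_s\wedge b_t\in\mathfrak g$. The vectors $b_s$ of either sign span $U_i$, so $v\wedge v'\in\mathfrak g$ for all $v,v'\in U_i$. In particular, $\mathfrak g$ contains the maps
\begin{equation}\label{eq:lie}
x\mapsto y_ie_i-y_{i+1}e_{i+1},\qquad x\mapsto4z_ie_i+y_{i+1}f_i,\qquad x\mapsto4z_ie_{i+1}+y_if_i.
\end{equation}

The algebra $\mathfrak g$ also contains the logarithms of the elements of $T$. Together with the first maps in Equation~\eqref{eq:lie}, these span the algebra $\mathfrak h$ of diagonal matrices having trace zero on both $\Span(e_1,e_2,e_3)$ and $\Span(f_1,f_2,f_3)$. The thirty off-diagonal elementary matrices have pairwise distinct non-zero weights under $\mathfrak h$. So $\mathfrak g$ contains each elementary matrix occurring in the last two maps of Equation~\eqref{eq:lie}. These join neighboring vertices of the hexagon $e_1,f_1,e_2,f_2,e_3,f_3$ in both directions, and hence generate $\mathfrak{sl}_6(\Rb)$.
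\end{proof}

\begin{lemma}
$\Gamma$ is not hyperbolic relative to any collection of proper subgroups.
\end{lemma}

\begin{proof}
We use two standard properties of a relatively hyperbolic group; see \cite{DS,Osin}. Peripheral subgroups are almost malnormal, and every subgroup isomorphic to $\Zb^2$ is contained in a conjugate of one of them.

Suppose then that $\Gamma$ is relatively hyperbolic, and let $H$ be a conjugate of a peripheral subgroup containing $T$. Let $s$ belong to family $i$, and choose $u$ with $u_i=u_{i+1}=1$ and $u_{i+2}=-2$. By Equation~\eqref{eq:shift}, $r_s$ commutes with $\tau_u$. So $H\cap r_sHr_s^{-1}$ is infinite, and hence $r_s\in H$. Since $s$ was arbitrary, $H=\Gamma$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:over}}\label{sec:over}

Let $\Omega'$ and $\Gamma'$ be as in the statement. Choose the cone $\wt\Omega'$ so that it contains the part of $\wt\Omega$ lying over $\Cc$. The matrices of $\Gamma$ whose projective classes belong to $\Gamma'$ then preserve $\wt\Omega'$.

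For each positive $a\in\Zb+\frac12$, apply Proposition~\ref{prop:solitary} to $\Gamma'$, using the vectors $v_1,v_2,v_3$ of Section~\ref{subsec:triangles}, the subspace $N_a\oplus\Rb^{d-6}$, and the group $A_a\cap\Gamma'$. The hypotheses hold by Lemma~\ref{lem:Sa}, since $S_a\subset\Cc\subset\Omega'$ and $A_a\cap\Gamma'$ has finite index in $A_a$. So each $S_a$ is a periodic solitary triangle in $\Cc_{\Omega'}(\Gamma')$.

It remains to count orbits. Since $\Gamma'$ acts properly on $\Omega'$, only finitely many $\Gamma'$-translates of a given periodic triangle meet a given compact set. By Equation~\eqref{eq:center}, $S_a$ contains the point
\[
[b_1+b_2+b_3]=\left[(\mu^a+\mu^{-a})(e_1+e_2+e_3)+f_1+f_2+f_3\right].
\]
As $a\to\infty$, these points converge to $[e_1+e_2+e_3]\in S_\infty\subset\Omega'$. So the infinitely many distinct triangles $S_a$ all meet one compact subset of $\Omega'$. Therefore they belong to infinitely many $\Gamma'$-orbits. \qed

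\end{document}
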